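\documentclass[aps,prl,twocolumn,amsfonts,amssymb,amsmath,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\q}{\mathbf{q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Er}{\text{E}_\text{r}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Model-free multi-band spectroscopy: Tunneling energies of lattice
fermions from transition frequencies alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Multi-band spectroscopy measures energy differences between Bloch bands. To
obtain the tunneling energy from them, one fits a potential of assumed shape,
although in a Bose-Fermi mixture this shape is unknown. We prove that no such
assumption is needed. For every bounded periodic potential in any dimension, an
explicit formula gives the lowest band and its tunneling energy from the
transitions below a cutoff $\Omega$. The error is at most of order
$N\Omega\,e^{-a\sqrt{2m\Omega}/\hbar}$, where $N$ counts the levels used and $a$
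is the spacing of the lattice planes. No evaluation of the same data can lower
the worst-case error by more than a factor of order $N$. The formula is stable
against measurement errors. It also holds for a fermion correlated with a finite
bath of interacting bosons.
\end{abstract}

\maketitle

Ultracold atoms in optical lattices realize Hubbard models whose parameters are
usually computed from the known light field. In mixtures this is not enough,
because each species changes the potential seen by the other. For attractive
Bose-Fermi mixtures the consequences have been described by self-trapping
\cite{Luehmann,Best} and by multi-orbital and density-induced tunneling
\cite{Mering,Juergensen}. Heinze \textit{et al.} \cite{Heinze} introduced
momentum-resolved multi-band spectroscopy and reported that bosons lower the
fermionic tunneling energy $J/h$ from $160$\,Hz to $138$\,Hz and $109$\,Hz.
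These values come from fitting a one-dimensional sinusoidal lattice to the
transitions into the third band. The potential created by localized bosons,
however, is neither sinusoidal nor separable. Later work reached a relative
precision of $1.2\times10^{-3}$ for the depth of a nonseparable lattice
\cite{Flaeschner} and extended momentum-resolved spectroscopy to thermal clouds
\cite{Courvoisier}, in both cases by fitting a potential of known form. The
difficulty is that a transition at fixed quasimomentum $\q$ is blind to a common
$\q$-dependent shift of all bands, and this shift is the dispersion one wants.
Direct measurements of the dispersion have therefore used a further resource,
such as a reference spin state \cite{Cheuk}, an interferometer arm
\cite{Gochnauer}, or Bloch oscillations in real space \cite{Geiger}.

In this Letter, we show that a few transition frequencies determine the lowest
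band, with an error bound that does not involve the potential. This removes the
assumptions on shape and separability from the determination of $J$ in
Ref.~\cite{Heinze}. Relations between \emph{complete} Bloch spectra at different
momenta are classical. In one dimension they follow from Hill's discriminant
\cite{Magnus}. In higher dimensions they follow from the wave trace of Eskin,
Ralston, and Trubowitz \cite{ERT}. We borrow from that work, and from
Ref.~\cite{CGT}, the use of finite propagation speed. The new step is a sum rule
for \emph{finitely many} levels, in which the whole unobserved spectrum is
controlled by the number of observed levels. To our knowledge, neither this sum
rule nor the resulting reconstruction has been given before. The work is
analytical and reports no new data.

We consider $H=-\nabla^2+V(\mathbf r)$ in $d$ dimensions, in units with
$\hbar^2/2m=1$. The potential is real, bounded, and periodic, and otherwise
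arbitrary. We take the $x$ axis along a primitive reciprocal lattice vector
$\mathbf b$. The $x$ component of every lattice vector is then a multiple of the
plane spacing $a=2\pi/|\mathbf b|$. A line of quasimomenta parallel to
$\mathbf b$ will be called a cut. The Bloch Hamiltonian $H_\q$ has the levels
$E_1(\q)\le E_2(\q)\le\dots$, counted with multiplicity. Spectroscopy yields
\begin{equation}
\omega_n(\q)=E_n(\q)-E_1(\q),
\end{equation}
and we include $\omega_1=0$ in this list. The tunneling energy over a lattice
vector $\R$ is the Brillouin-zone average
$J_\R=-\langle E_1(\q)\cos(\q\cdot\R)\rangle$. For an isolated band this is, up
to the sign convention, the Wannier matrix element used in Ref.~\cite{Heinze}.

The reconstruction has three steps. First, record all $\omega_n(\q)$ below a
cutoff $\Omega>a^{-2}$, and let $N$ be their largest number at any of the
momenta considered. No band labels are required. Second, set
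$z=a\sqrt\Omega-1$ and $\rho=z/\sqrt\Omega$, and form
\begin{equation}
S_\q(u)=\sum_{\omega_n(\q)<u}
\sinh^2\!\Big(\frac\rho2\sqrt{u-\omega_n(\q)}\Big).
\label{S}
\end{equation}
This function is continuous, vanishes for $u\le0$, and increases strictly on
$[0,\Omega]$. Third, choose one number $t$ with
$Nz<t\le\min_\q S_\q(\Omega)$ and solve
\begin{equation}
S_\q\big(u(\q)\big)=t
\label{fill}
\end{equation}
at each momentum. The term $n=1$ alone gives $S_\q(\Omega)\ge\sinh^2(z/2)$, so
$t$ can be taken exponentially large. The curve $u(\q)$ is the lowest band
turned upside down:

\textit{Theorem.} For any two momenta on the same cut,
\begin{equation}
\big|E_1(\q')-E_1(\q)+u(\q')-u(\q)\big|
\le\varepsilon\equiv\frac{2N\Omega}{t-Nz}.
\label{main}
\end{equation}
If $u$ is determined over the zone, then for every $\R$ with $R_x\neq0$,
\begin{equation}
\big|J_\R-\langle u(\q)\cos(\q\cdot\R)\rangle\big|\le\varepsilon/\pi .
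\label{J}
\end{equation}

For $t=\sinh^2(z/2)\gg Nz$ and $z\gg1$, the bound is
\begin{equation}
\varepsilon\simeq 8e\,N\Omega\,e^{-a\sqrt\Omega}.
\label{rate}
\end{equation}
For a fixed potential, Weyl's law gives $N=O(\Omega^{d/2})$, so the
reconstruction converges to the exact band. Any two momenta can be joined by $d$
cuts along a basis of the reciprocal lattice. The whole band is thus determined
up to an additive constant.

The theorem rests on the following sum rule. For real $E$ and $0<\rho<a$, let
$N_\q(E)$ be the number of levels below $E$. For these levels put
$\kappa_n=\sqrt{E-E_n(\q)}$, and define
$G_\q(E)=\sum_n\sinh^2(\rho\kappa_n/2)$. Then, for $\q$ and $\q'$ on the same
cut,
\begin{equation}
G_\q(E)-G_{\q'}(E)\le\frac{\rho}{a-\rho}\,N_\q(E).
\label{rule}
\end{equation}
The two terms on the left grow exponentially with $\rho\kappa_1$, while their
difference is bounded by a level count.

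To prove Eq.~\eqref{rule}, note that the Bloch phases of the lattice vectors
with $R_x=0$ are constant along a cut. We impose these transverse conditions
throughout, which leaves a cylinder along $x$. Choose a point $x_0$ and take
$|x-x_0|<a/2$ as the unit cell. All $H_\q$ on the cut then act on the same
Hilbert space and differ only in the boundary condition that joins the two
faces of this cell. Let $\chi$ be the projector onto the window
$|x-x_0|<w/2$, where $w=a-\rho$, and define
\begin{equation}
C_\q=\cos\!\Big(\frac\rho2\sqrt{H_\q-E}\Big).
\end{equation}
This operator is bounded and self-adjoint. Its eigenvalues are
$\cosh(\rho\kappa_n/2)$ for the levels below $E$ and lie in $[-1,1]$ for all
others.

Take a smooth function $f$ with compact support in the window. On the infinite
cylinder, solve the auxiliary wave equation
$\partial_\tau^2\phi=-(H-E)\phi$ with $\phi=f$ and $\partial_\tau\phi=0$ at
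$\tau=0$. Its solution spreads at most with unit speed, whatever the potential.
To see this, let $x_1$ be the right end of the support of $f$, and let
$I(\tau)$ be the integral of $|\partial_\tau\phi|^2+|\nabla\phi|^2+|\phi|^2$
over $x>x_1+\tau$. After an integration by parts, the boundary terms in
$dI/d\tau$ add up to a nonpositive quantity. Hence
$dI/d\tau\le(1+\|V-E\|_\infty)I$, and $I(0)=0$ implies $I=0$. The same holds on
the left.

Since $w/2+\rho/2=a/2$, the wave vanishes near both faces of the cell up to
$\tau=\rho/2$. It therefore satisfies every Bloch boundary condition on the
cut. By uniqueness it equals $\cos(\tau\sqrt{H_\q-E})f$ for each $\q$. Such $f$
are dense in the range of $\chi$, so $C_\q\chi=C_{\q'}\chi$ and
\begin{equation}
\chi C_\q^2\chi=\chi C_{\q'}^2\chi .
\label{local}
\end{equation}

We next eliminate the levels above $E$. Let $\psi_n$ and $\psi_n'$ be the
normalized Bloch states below $E$ at $\q$ and $\q'$, and set
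\begin{equation}
\begin{split}
A&=\sum_n\cosh^2(\rho\kappa_n/2)\,|\psi_n\rangle\langle\psi_n|,\\
B&=\sum_n\sinh^2(\rho\kappa_n'/2)\,|\psi_n'\rangle\langle\psi_n'| .
\end{split}
\end{equation}
The eigenvalues listed above give $A\le C_\q^2$ and $C_{\q'}^2\le1+B$. Let $P$
project onto the range of $\chi A\chi$. Its rank is at most $N_\q(E)$, and
$P=\chi P$. Using Eq.~\eqref{local} and $B\ge0$, we find
\begin{equation}
\begin{split}
\Tr\chi A\chi&=\Tr PAP\le\Tr PC_\q^2P=\Tr PC_{\q'}^2P\\
&\le N_\q(E)+\Tr\chi B\chi .
\end{split}
\label{rank}
\end{equation}
Now average this inequality over $x_0$ through one period. The density of a
Bloch state, integrated over the transverse cell, has period $a$ in $x$. Its
weight in the window thus averages to $w/a$, and we obtain
\begin{equation}
\frac wa\big[G_\q(E)+N_\q(E)\big]\le N_\q(E)+\frac wa\,G_{\q'}(E).
\end{equation}
This is Eq.~\eqref{rule}.

For the theorem, we use $\rho=a-1/\sqrt\Omega$, so that $\rho/(a-\rho)=z$. Put
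$\mu(\q)=E_1(\q)+u(\q)$ and order the two momenta such that
$\Delta=\mu(\q')-\mu(\q)\ge0$. At $E=\mu(\q)$ we have $G_\q(E)=t$,
$N_\q(E)\le N$, and $G_{\q'}(E)=S_{\q'}(u(\q')-\Delta)$. The sum rule gives
\begin{equation}
S_{\q'}\big(u(\q')-\Delta\big)\ge t-Nz>0 .
\label{lower}
\end{equation}
Each term in Eq.~\eqref{S} has the form $g(y)=\sinh^2(\rho\sqrt y/2)$ with
$0<y\le\Omega$, and
\begin{equation}
\frac{g'(y)}{g(y)}=\frac{\rho}{2\sqrt y}\coth\frac{\rho\sqrt y}{2}
\ge\frac{z}{2\Omega}.
\end{equation}
Between $u(\q')-\Delta$ and $u(\q')$, the slope of $S_{\q'}$ is therefore at
least $z(t-Nz)/2\Omega$. By Eqs.~\eqref{fill} and \eqref{lower}, the function
rises by at most $Nz$ over this interval. Hence $\Delta\le\varepsilon$, which
is Eq.~\eqref{main}. Finally, on each cut $\mu$ lies within $\varepsilon/2$ of
a constant. For $R_x\ne0$, the averages of $\cos(\q\cdot\R)$ and of its modulus
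along the cut are $0$ and $2/\pi$. Thus
$|\langle\mu\cos(\q\cdot\R)\rangle|\le\varepsilon/\pi$, which proves
Eq.~\eqref{J}.

A one-dimensional sinusoidal lattice offers a check that can be done by hand.
We measure lengths in $1/k_\text{L}$, so that $a=\pi$ and the energy unit is
the recoil energy $\Er$. For a depth of $8\,\Er$, the Mathieu characteristic
values \cite{Tables} give the following transitions below $\Omega=16$:
\begin{equation}
\begin{aligned}
q=0:&\quad 5.1862,\ \ 6.6866,\\
q=1:&\quad 3.7699,\ \ 10.5313,\ \ 10.7610 .
\end{aligned}
\end{equation}
With $t=S_0(16)=3.144\times10^4$ we have $u(0)=16$ and $u(1)=15.8762$. Here
$N=4$, so the theorem yields the band width
\begin{equation}
E_1(1)-E_1(0)=(0.1238\pm0.0041)\,\Er .
\end{equation}
The exact value is $0.1233\,\Er$. The interval applies to every lattice of this
period that has these five transitions, whether sinusoidal or not.

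The reconstruction does not amplify experimental errors. Suppose each
transition is known to within $\eta$, and choose $t$ such that the resulting
$u(\q)$ stay below $\Omega-\eta$. The solution of Eq.~\eqref{fill} is
nondecreasing in every $\omega_n$, and it moves by $\eta$ if all $\omega_n$ do.
It is therefore off by at most $\eta$. Equations~\eqref{main} and \eqref{J}
then hold with $\varepsilon+2\eta$ in place of $\varepsilon$. The actual
sensitivity is smaller, because $\omega_1=0$ carries no error. Differentiating
Eq.~\eqref{fill} gives
\begin{equation}
\delta u=\sum_{n\ge2}\frac{g'(u-\omega_n)}{S_\q'(u)}\,\delta\omega_n .
\end{equation}
In the example these weights sum to $0.19$ at $q=0$ and to $0.23$ at $q=1$.
Overlooked levels can be bounded as well. If their terms in $S_\q(\Omega)$ sum
to at most $M$, the right-hand side of Eq.~\eqref{lower} drops by at most $M$.
The theorem then holds with $N+M/z$ in place of $N$, where $N$ includes the
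overlooked levels. Levels near the cutoff thus matter little, whereas low ones
must not be missed.

The rate in Eq.~\eqref{rate} is optimal, including its power of $\Omega$.
Consider the Kronig-Penney lattice $V=-2\gamma\sum_j\delta(x-ja)$
\cite{Kronig}. For $\gamma a>2$ its lowest band is $E_1(q)=-\kappa^2$, with
\begin{equation}
\frac\gamma\kappa=\frac{\cosh\kappa a-\cos qa}{\sinh\kappa a}.
\label{KP}
\end{equation}
The root $\kappa$ increases with $\gamma$ and is smallest at the zone edge. It
equals $\sqrt\Omega$ there for
$\gamma=\gamma_0\equiv\sqrt\Omega\coth(a\sqrt\Omega/2)$. At fixed $q$ the
potential is a perturbation of rank one, so $E_2(q)\ge q^2$ for
$|q|\le\pi/a$. Hence $\omega_2(q)\ge q^2+\kappa^2>\Omega$ throughout the zone,
for all $\gamma\ge\gamma_0$. All these lattices give the same data, namely no
transition below the cutoff.

Their tunneling energies differ. The right-hand side of Eq.~\eqref{KP} is
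$1-2e^{-\kappa a}\cos qa+O(e^{-2\kappa a})$. For $\gamma=\gamma_0$ and large
$a\sqrt\Omega$, this gives
\begin{equation}
E_1(q)=-\gamma_0^2-4\Omega\,e^{-a\sqrt\Omega}\,[\cos qa+o(1)] ,
\end{equation}
whereas the band becomes flat as $\gamma\to\infty$. Any rule that uses only the
transitions below $\Omega$ must err, for one of these lattices, by at least
half the difference. Its worst-case error is therefore at least
$[4-o(1)]\Omega e^{-a\sqrt\Omega}$ for the band width and
$[1-o(1)]\Omega e^{-a\sqrt\Omega}$ for $J$. The first value is below
Eq.~\eqref{rate} only by the factor $2eN$. Narrow square wells reproduce these
bands to arbitrary accuracy \cite{Albeverio}, so the same limit applies to
bounded potentials. Adding a fixed transverse lattice extends it to $d>1$,
because this adds the same transitions for every $\gamma\ge\gamma_0$.

We now apply the theorem to the Bose-Fermi mixture. In the effective potential
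picture \cite{Luehmann,Best}, the fermions move in the optical lattice plus a
potential proportional to the bosonic density. At uniform filling,
Eq.~\eqref{J} holds for any strength of the attraction and any deformation of
the bosonic orbitals. Neither has to be known. Table~\ref{tab} lists the bound
for the parameters of Ref.~\cite{Heinze}.

\begin{table}[b]
\caption{Bound $\varepsilon/\pi$ on the error of $J$, per level, for $^{40}$K
in a cubic lattice at $\lambda=1030$\,nm ($\Er/h=4.7$\,kHz). The entries use
$t=\sinh^2(z/2)\gg Nz$ and do not depend on the depth or shape of the
potential.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Omega/\Er$ & 16 & 20 & 25\\
$\Omega/h$ (kHz) & 75 & 94 & 118\\
$\varepsilon/(\pi hN)$ (Hz) & 1.8 & 0.52 & 0.12\\
\end{tabular}
\end{ruledtabular}
\end{table}

Symmetry shortens the list of required levels. Suppose a group of orthogonal
transformations preserves $V$, the coordinate $x$, the transverse Bloch
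conditions, and a lattice vector with $R_x=a$. The projector onto symmetric
states then commutes with $C_\q$ and $\chi$. The proof can be repeated in its
range, with $E_1$ denoting the lowest symmetric level. On the cut $q_y=q_z=0$
of a cubic mixture, one thus needs only the states that are even under
$y\to-y$, $z\to-z$, and $y\leftrightarrow z$. This is the sector addressed by
modulating or shaking the $x$ lattice, or by modulating both transverse
lattices equally. Averaging over this cut alone gives the sum of the tunneling
energies into the neighboring plane, which includes the diagonal terms.

At a depth of $8\,\Er$, the bare lattice has eleven such levels below
$20\,\Er$, both at the center and at the edge of the zone. For $N=12$ the bound
is about $6$\,Hz. This is well below the reductions of $22$\,Hz and $51$\,Hz
inferred in Ref.~\cite{Heinze}. A reduction is established without a model once
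the reconstructed values with and without bosons differ by more than the sum of
their bounds $(\varepsilon+2\eta)/\pi$. The published mixture spectra cover
only the third band, so we cannot carry out this test with them. The practical
limit will be the accuracy of the resonances. In the one-dimensional example,
errors of $100$\,Hz shift the band width by up to about $40$\,Hz, or $J/h$ by
about $10$\,Hz.

Because Eq.~\eqref{main} does not depend on the dimension, the effective
potential picture can also be dropped. Consider one fermion and $K$ bosons in a
cubic lattice, with the bosons confined to a periodic box of $L^3$ sites. Allow
bounded interactions of any strength and range, periodic with the box and
invariant under a joint lattice translation of all atoms. After rescaling the
bosonic coordinates by $\sqrt{m_\text{b}/m}$, the Hamiltonian is
$-\nabla^2+V$ in $3+3K$ dimensions. Its period lattice is generated by the
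joint translations and by the translations of single bosons across the box.
Every period shifts the fermionic coordinate $x$ by a multiple of $a$. Varying
the $x$ component of the total quasimomentum therefore traces out a cut with
plane spacing $a$. Bose statistics selects a symmetric sector of the kind
treated above. Equations~\eqref{main} and \eqref{J} thus hold for the exact
dispersion of the dressed fermion, with all correlations and higher bands
included. In this case $N$ counts all many-body levels below the cutoff,
including excitations of the bath. This is practical only for small baths.

In conclusion, the transition energies below a cutoff determine the lowest band
and the tunneling energy for an arbitrary periodic potential. The error is
explicit, exponentially small, and optimal up to a factor of order $N$. A fit
remains more economical when the form of the potential is known. When it is
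not, as in a mixture, Eq.~\eqref{J} turns multi-band spectroscopy into a
measurement of $J$ against which theories of self-trapping and density-induced
tunneling can be tested independently. The result assumes a periodic system, so
trap and shell effects must be controlled separately. Interactions among
fermions at finite density are not covered.

\begin{thebibliography}{99}
\bibitem{Luehmann} D.-S. L\"uhmann, K. Bongs, K. Sengstock, and
D. Pfannkuche, Phys. Rev. Lett. \textbf{101}, 050402 (2008).
\bibitem{Best} T. Best \textit{et al.}, Phys. Rev. Lett. \textbf{102}, 030408
(2009).
\bibitem{Mering} A. Mering and M. Fleischhauer, Phys. Rev. A \textbf{83},
063630 (2011).
\bibitem{Juergensen} O. J\"urgensen, K. Sengstock, and D.-S. L\"uhmann,
Phys. Rev. A \textbf{86}, 043623 (2012).
\bibitem{Heinze} J. Heinze, S. G\"otze, J. S. Krauser, B. Hundt,
N. Fl\"aschner, D.-S. L\"uhmann, C. Becker, and K. Sengstock, Phys. Rev. Lett.
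\textbf{107}, 135303 (2011); arXiv:1107.2322.
\bibitem{Flaeschner} N. Fl\"aschner, M. Tarnowski, B. S. Rem, D. Vogel,
K. Sengstock, and C. Weitenberg, Phys. Rev. A \textbf{97}, 051601(R) (2018);
arXiv:1801.05614.
\bibitem{Courvoisier} A. Courvoisier, A. Gadge, and N. Davidson,
arXiv:2202.09823.
\bibitem{Cheuk} L. W. Cheuk \textit{et al.}, Phys. Rev. Lett. \textbf{109},
095302 (2012).
\bibitem{Gochnauer} D. Gochnauer, K. E. McAlpine, B. Plotkin-Swing,
A. O. Jamison, and S. Gupta, arXiv:1906.09328.
\bibitem{Geiger} Z. Geiger \textit{et al.}, Phys. Rev. Lett. \textbf{120},
213201 (2018).
\bibitem{Magnus} W. Magnus and S. Winkler, \textit{Hill's Equation}
(Interscience, New York, 1966).
\bibitem{ERT} G. Eskin, J. Ralston, and E. Trubowitz, Commun. Pure Appl. Math.
\textbf{37}, 647 (1984).
\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom.
\textbf{17}, 15 (1982).
\bibitem{Tables} National Bureau of Standards, \textit{Tables Relating to
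Mathieu Functions} (Columbia University Press, New York, 1951). A depth of
$8\,\Er$ corresponds to the standard Mathieu parameter $2$.
\bibitem{Kronig} R. de L. Kronig and W. G. Penney, Proc. R. Soc. London A
\textbf{130}, 499 (1931).
\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and
H. Holden, \textit{Solvable Models in Quantum Mechanics} (Springer, New York,
1988).
\end{thebibliography}

\end{document}
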